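\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{\mathrm d}\def\eps{\varepsilon}\def\one{\mathbf 1}
\def\D{\tilde{\mathcal D}}\def\N{\mathcal N}
\def\div{\operatorname{div}}\def\supp{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Stability estimates for Fokker--Planck equations:\\ the optimal range of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two solutions of degenerate Fokker--Planck equations with drift in $L^1_tW^{1,p}_x$ and diffusion coefficient in $L^2_tW^{1,s}_x$, whose densities lie in $L^\infty_tL^{q_1}_x$ and $L^\infty_tL^{q_2}_x$, $q_1\ge q_2$. We find all exponents for which the logarithmic stability estimate of Li and Luo holds. A weaker quantitative estimate, and hence uniqueness, holds in the larger range
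\[
\frac1p+\frac1{q_1}\le1,\qquad \frac2s+\frac1{q_1}\le1,\qquad
\frac1p+\frac{d-1}{dq_2}\le1,\qquad \frac2s+\frac{d-2}{dq_2}\le1,
\]
apart from some borderline cases with $p=d$ or $s=d$. Neither ellipticity nor a bounded divergence is assumed. For $d\ge3$, uniqueness can fail as soon as one of the four inequalities is violated.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and $T>0$. Given Borel maps $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times m}$, put $a=\sigma\sigma^*$ and consider
\begin{equation}\label{FPE}
\partial_t\mu_t+\div(b\mu_t)=\frac12\sum_{ij}\partial_{ij}(a_{ij}\mu_t).
\end{equation}
The matrix $a$ may be degenerate. By a solution we mean a narrowly continuous curve of probability measures which satisfies \eqref{FPE} in the sense of distributions and for which
\begin{equation}\label{int}
\int_0^T\!\!\int_{\R^d}\big(\|a_t\|+|b_t|\big)\,\d\mu_t\d t<\infty .
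\end{equation}
All solutions in this paper have a density $u_t$ for a.e.\ $t$. By the superposition principle of Figalli \cite{Fig} and Trevisan \cite{Tre}, every solution is the family of marginal laws of a weak solution of
\begin{equation}\label{SDE}
\d X_t=b_t(X_t)\,\d t+\sigma_t(X_t)\,\d W_t .
\end{equation}

When $\sigma=0$ and $b\in L^1(0,T;W^{1,p})$ has bounded divergence, DiPerna and Lions \cite{DL} proved uniqueness for densities in $L^{p'}$, where $p'$ is the conjugate exponent. Their theory was made quantitative by Crippa and De Lellis \cite{CD} for flows and by Seis \cite{Seis} for the continuity equation. Li and Luo \cite{LL} carried these estimates over to \eqref{FPE}, using the coupling method of R\"ockner and Zhang \cite{RZ} and the quantity
\[
\D_\delta(\mu,\nu)=\inf_{\pi\in\mathcal C(\mu,\nu)}\int\log\Big(1+\frac{|x-y|^2}{\delta^2}\Big)\,\d\pi(x,y),\qquad\delta>0,
\]
where $\mathcal C(\mu,\nu)$ is the set of couplings. Their main result \cite[Theorem 2.2]{LL} bounds $\D_\delta(\mu^1_t,\mu^2_t)$ when $b^i\in L^1(0,T;W^{1,p})$, $\sigma^i\in L^2(0,T;W^{1,2p})$, and \emph{both} densities belong to $L^\infty(0,T;L^{p'})$. Related estimates were obtained by Champagnat and Jabin \cite{CJ} for stochastic differential equations, and by Navarro-Fern\'andez, Schlichting and Seis \cite{NSS} for advection--diffusion equations. Li and Mu \cite{LM} recently treated drifts with partial fractional regularity and drifts whose gradient is a singular integral.

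For the continuity equation with bounded divergence, $p'$ is known not to be the threshold. Bru\`e, Colombo and De Lellis \cite{BCD} introduced an asymmetric Lusin--Lipschitz inequality and proved uniqueness of nonnegative $L^q$ solutions for $\frac1p+\frac{d-1}{dq}<1$. Bru\`e, Colombo and Kumar \cite{BCK} gave counterexamples under the opposite strict inequality. Colombo and Sorella \cite{CS} and Huysmans \cite{Huy} have now reached the critical curve, except for $(p,q)=(d,1)$, and they allow signed solutions. These results concern the equation without diffusion.

Here we determine the corresponding thresholds for \eqref{FPE}. We first characterize the exponents for which the estimate of Li and Luo is true. We then prove quantitative stability in a larger range, with no $L^\infty$ bound on the divergence of the coefficients. Finally, we show that this larger range is optimal. In particular, the diffusion coefficient has its own threshold
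\[
\frac2s+\frac{d-2}{dq}\le1 ,
\]
beyond which an equation \emph{without drift} can have a bounded solution and a different $L^q$ solution with the same initial value.

Several ideas are taken from earlier work. The coupling argument is that of \cite{RZ,LL}. Lemma \ref{lem-LL} is a two-exponent form of the asymmetric inequality of \cite{BCD} which includes the critical exponents; when one density is bounded, critical estimates for the drift appear in \cite{CS,Huy}. Bounding densities through the Jacobian of a stochastic flow is standard, see \cite{FLT}. The hierarchy of cubes in Section 5.3, activated one at a time, follows the design of \cite{Kum,BCK}. The mechanism which moves concentrated mass by diffusion alone (Lemma \ref{lem-merge}) is, to our knowledge, new.

The results are stated in Section 2. Section 3 contains the asymmetric inequality and an estimate for stopped processes. The stability estimates are proved in Section 4, and the counterexamples are constructed in Section 5.

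\section{Main results}

Throughout, $1<p<\infty$ and $2\le s<\infty$. We write $L^r(L^q)$ for $L^r(0,T;L^q(\R^d))$, and the norm of $L^1\cap L^q$ is the larger of the two norms. For $i=1,2$, let $\mu^i_t=u^i_t\,\d x$ solve \eqref{FPE} with coefficients $b^i,\sigma^i$. Only the first pair has to be regular:
\begin{itemize}
\item[$(\mathbf H)$] $b^1\in L^1(0,T;W^{1,p}_{\rm loc})$, $\sigma^1\in L^2(0,T;W^{1,s}_{\rm loc})$, and
$\mathcal S:=\|\nabla b^1\|_{L^1(L^p)}+\|\nabla\sigma^1\|^2_{L^2(L^s)}<\infty$.
\end{itemize}
The difference between the two sets of data is measured by
\[
\mathcal E_\delta=\D_\delta(\mu^1_0,\mu^2_0)+\int_0^T\!\!\int_{\R^d}\Big(\frac1\delta|b^1_t-b^2_t|+\frac2{\delta^2}\|\sigma^1_t-\sigma^2_t\|^2\Big)\d\mu^2_t\d t .
\]

\subsection{Stability estimates}

\begin{definition}\label{def}
Let $1<r<\infty$ and $1\le\alpha\le\beta\le\infty$. The triple $(r;\alpha,\beta)$ is \emph{admissible} if one of the following holds:
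\begin{itemize}
\item[(i)] $\beta\le r$;
\item[(ii)] $r>d$ and $\alpha\le r$;
\item[(iii)] $r\le d$, $\alpha<d$, $\beta<\infty$ and $\frac\alpha d+\beta\big(\frac1r-\frac1d\big)\le1$.
\end{itemize}
A pair $(q_1,q_2)\in[1,\infty]^2$ is \emph{admissible} if the triples $(p;\alpha,\beta)$ and $(s;2\alpha,2\beta)$ are admissible, where $\alpha=q_1'\wedge q_2'$ and $\beta=q_1'\vee q_2'$.
\end{definition}

Every admissible triple satisfies $\alpha\le r$.

\begin{theorem}\label{thm-log}
Assume $(\mathbf H)$, let $(q_1,q_2)$ be admissible, and let $\N_i=\|u^i\|_{L^\infty(L^1\cap L^{q_i})}<\infty$. Then, for all $\delta>0$ and $t\in[0,T]$,
\begin{equation}\label{log}
\D_\delta(\mu^1_t,\mu^2_t)\le\mathcal E_\delta+C(\N_1+\N_2)\,\mathcal S ,
\end{equation}
where $C$ depends only on the dimensions and the exponents.
\end{theorem}

\begin{remark}\label{rem}
(1) The estimate of Li and Luo, in the form of \cite[Remark 2.3]{LL}, is the case $s=2p$, $q_1=q_2=p'$. For $s=2p$, the second triple is admissible whenever the first one is.

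(2) Rearranging Definition \ref{def}, the pair $(\infty,q)$ is admissible if and only if
\begin{equation}\label{Q}
\frac1p+\frac{d-1}{dq}\le1,\qquad\frac2s+\frac{d-2}{dq}\le1 ,
\end{equation}
and in addition
\begin{equation}\label{crit}
q>1\ \text{ if $p=d$ or $s=d$},\qquad q=\infty\ \text{ if $s=d=2$}.
\end{equation}
For instance, let $d=3$, $p=2$, $s=4$, and let one density be bounded. The other one then only has to be in $L^{4/3}$, whereas \cite{LL} requires $L^2$. If $p,s>d$, it only has to be in $L^1$.
\end{remark}

The next theorem shows that \eqref{Q} remains the relevant condition when neither density is bounded, at the price of a slower rate.

\begin{theorem}\label{thm-ws}
Assume $(\mathbf H)$ and let $q$ satisfy \eqref{Q} and \eqref{crit}. Suppose that $\N_i=\|u^i\|_{L^\infty(L^1\cap L^q)}<\infty$ for $i=1,2$, that $\mu^1_0=u_0\,\d x$, and that
\[
\mathcal H:=\int_0^T\!\!\int_{\R^d}\big((\div b^1_t)^-+|\nabla\sigma^1_t|^2\big)\,\d\mu^1_t\d t<\infty .
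\]
Then, for all $K\ge2$, $\delta,\kappa>0$ and $t\in[0,T]$,
\begin{equation}\label{ws}
\inf_{\pi\in\mathcal C(\mu^1_t,\mu^2_t)}\pi\{|x-y|\ge\kappa\}\le
\mu^1_0\{u_0\ge\sqrt K\}+\frac{C(1+\mathcal H)}{\log K}
+\frac{\mathcal E_\delta+C(K+\N_2)\,\mathcal S}{\log(1+\kappa^2/\delta^2)},
\end{equation}
where $C$ depends only on the dimensions and the exponents.
\end{theorem}

As in \cite{LL}, one should choose $\delta$ of the size of the perturbation, so that $\mathcal E_\delta$ stays bounded. For fixed $\kappa$, \eqref{log} then bounds the left side of \eqref{ws} by $O(1/|\log\delta|)$. If $u_0\in L^r$ for some $r>1$, then \eqref{ws} with $K=|\log\delta|^{1/2}$ gives $O(1/\log|\log\delta|)$.

\begin{corollary}\label{cor}
Let $b,\sigma$ satisfy $(\mathbf H)$. Let $q_1\ge q_2$, where $q_2$ satisfies \eqref{crit}, and suppose that
\begin{equation}\label{four}
{\rm(a)}\ \frac1p+\frac1{q_1}\le1,\quad
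{\rm(b)}\ \frac2s+\frac1{q_1}\le1,\quad
{\rm(c)}\ \frac1p+\frac{d-1}{dq_2}\le1,\quad
{\rm(d)}\ \frac2s+\frac{d-2}{dq_2}\le1 .
\end{equation}
Then a solution of \eqref{FPE} in $L^\infty(L^{q_1})$ is the only solution in $L^\infty(L^{q_2})$ with its initial value. Moreover, \eqref{ws} applies to it with $q=q_2$.
\end{corollary}

\subsection{Optimality}

\begin{theorem}\label{thm-nec}
If $(q_1,q_2)$ is not admissible, then \eqref{log} is false for every constant $C$. This is so even for $b^1=b^2$, $\sigma^1=\sigma^2$ smooth and bounded, and for $\N_1,\N_2$ bounded by a dimensional constant.
\end{theorem}

\begin{theorem}\label{thm-non}
Let $q_1\ge q_2$. Suppose that one of {\rm(a)}, {\rm(c)}, {\rm(d)} in \eqref{four} fails, or that $d\ge3$ and {\rm(b)} fails. Then there are compactly supported $b\in L^1(0,T;W^{1,p})$ and $\sigma\in L^2(0,T;W^{1,s})$ for which \eqref{FPE} has two different solutions $u^1\in L^\infty(L^{q_1})$ and $u^2\in L^\infty(L^{q_2})$ with the same initial value. One can take $\sigma=0$ for {\rm(a)} and {\rm(c)}, and $b=0$ for {\rm(b)} and {\rm(d)}.
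\end{theorem}

The assertion about (c) is essentially the theorem of \cite{BCK}, and the example for (a) is elementary. The main assertions are those about (b) and (d).

\begin{remark}
Theorems \ref{thm-log} and \ref{thm-nec} decide the validity of \eqref{log} for all exponents considered here. For uniqueness, we leave undecided the cases excluded by \eqref{crit} and, when $d=2$, the necessity of (b). In the setting $s=2p$ of \cite{LL}, this leaves only $(p,q_2)=(d,1)$, in any dimension $d\ge2$; compare \cite[Conjecture 1.4]{Huy}. We do not claim that the rate in \eqref{ws} is optimal.
\end{remark}

\section{Preparations}

\subsection{An asymmetric Lusin--Lipschitz inequality}

Let $M$ be the Hardy--Littlewood maximal operator. It is of weak type $(1,1)$ and bounded on $L^r$ for $r>1$.

\begin{lemma}\label{lem-LL}
Let $(r;\alpha,\beta)$ be admissible and let $f\in W^{1,r}_{\rm loc}(\R^d)$ satisfy $\|\nabla f\|_{L^r}\le1$. Then there are $g_1,g_2\ge0$ with $\|g_1\|_{L^\alpha}+\|g_2\|_{L^\beta}\le C$ such that, for all $x,y$ outside a null set,
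\[
|f(x)-f(y)|\le|x-y|\big(C+g_1(x)+g_2(y)\big).
\]
\end{lemma}

\begin{proof}
Let $h=|\nabla f|$, let $x\ne y$ be Lebesgue points of $f$, and put $\varrho=|x-y|$, $B=B_{2\varrho}(x)$. The standard potential estimate $|f(w)-f_B|\le C\int_Bh(z)|w-z|^{1-d}\d z$, used for $w=x$ and $w=y$, gives
\[
|f(x)-f(y)|\le C\varrho\,Mh(x)+CJ,\qquad J=\int_Bh(z)|y-z|^{1-d}\,\d z .
\]
If $\|g\|_{L^r}\le C$, then $g\le1+g\one_{\{g>1\}}$, and the last function is bounded in $L^\gamma$ for $1\le\gamma\le r$. As $\alpha\le r$, this disposes of $Mh(x)$. It also settles case (i), because $J\le C\varrho\,Mh(y)$. In case (ii), choose $\nu\in(d,r)$. H\"older's inequality gives $J\le C\varrho\,(M(h^\nu)(x))^{1/\nu}$, and $(M(h^\nu))^{1/\nu}$ is bounded in $L^r$.

It remains to treat (iii) with $\beta>r$. Define $r_0$ by $\frac\alpha d+\beta(\frac1{r_0}-\frac1d)=1$. Then $r_0\le r$ and $\alpha<r_0<d$. The set $\{h\le1\}$ contributes at most $C\varrho$ to $J$, and $\|h\one_{\{h>1\}}\|_{L^{r_0}}\le1$. Replacing $h$ by $h\one_{\{h>1\}}$ and $r$ by $r_0$, we may assume
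\begin{equation}\label{eqcrit}
1<r<d,\qquad (d-\alpha)r=\beta(d-r).
\end{equation}
For $1\le\nu<d$ and $g\ge0$, Hedberg's inequality \cite{Hed} reads
\[
\int_Bg(z)|y-z|^{1-d}\,\d z\le C\,(Mg(y))^{1-\nu/d}\Big(\int_Bg^\nu\Big)^{1/d}.
\]
(Split the integral at $|y-z|=\eps$, use H\"older's inequality outside, and optimize in $\eps$.) Fix $\nu\in(r,d)$ and put
\[
\Phi_\lambda=\lambda^{d-\nu}h^\nu\one_{\{h\le\lambda\}}+\lambda^{d-1}h\one_{\{h>\lambda\}} .
\]
Apply Hedberg's inequality to $h\one_{\{h\le\lambda\}}$ with exponent $\nu$ and to $h\one_{\{h>\lambda\}}$ with exponent $1$. This gives
\begin{equation}\label{Jb}
J\le C\varrho\,(M\Phi_\lambda(x))^{1/d}\qquad\text{whenever }Mh(y)\le\lambda .
\end{equation}
For $j\ge0$ let $\lambda_j=2^{j\beta/r}$ and $E_j=\{M\Phi_{\lambda_j}>2^{jd}\}$. By \eqref{eqcrit}, $2^{j(\alpha-d)}=\lambda_j^{r-d}$. Since $1<r<\nu$, the weak type inequality yields
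\[
\sum_j2^{j\alpha}|E_j|\le C\int\sum_j\Big(\lambda_j^{r-\nu}h^\nu\one_{\{h\le\lambda_j\}}+\lambda_j^{r-1}h\one_{\{h>\lambda_j\}}\Big)\le C\int h^r\le C .
\]
Hence $\bar g_1=\sup_j2^j\one_{E_j}$ is bounded in $L^\alpha$, and $\bar g_2=(Mh)^{r/\beta}$ is bounded in $L^\beta$. Take the least $j\ge0$ with $2^j>\bar g_1(x)+\bar g_2(y)$. Then $x\notin E_j$ and $Mh(y)\le\lambda_j$, so \eqref{Jb} gives $J\le C\varrho\,2^j\le C\varrho\,(1+\bar g_1(x)+\bar g_2(y))$.
\end{proof}

\subsection{Superposition principle and stopped processes}

We use two consequences of \cite[Theorem 2.5]{Tre}. The first is explained in \cite[Section 3.1]{LL}.
\begin{itemize}
\item[(S1)] For every $\pi\in\mathcal C(\mu^1_0,\mu^2_0)$ there are weak solutions $X$ and $Y$ of \eqref{SDE}, with coefficients $(b^1,\sigma^1)$ and $(b^2,\sigma^2)$, on one filtered space and with the same Brownian motion, such that $(X_0,Y_0)$ has law $\pi$, $X_t$ has law $\mu^1_t$ and $Y_t$ has law $\mu^2_t$.
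\item[(S2)] Allow nonnegative solutions of any finite mass. If $v$ is a solution and $0\le u_0\le v_0$, there is a solution $0\le u\le v$ starting from $u_0$, and $\|v_t-u_t\|_{L^1}=\|v_0-u_0\|_{L^1}$. Indeed, it suffices to multiply the measure on paths $w$ which represents $v$ by $(u_0/v_0)(w_0)$.
\end{itemize}

\begin{proposition}\label{prop-stop}
Let $X,Y$ solve \eqref{SDE} with the same Brownian motion and with coefficients $(b,\sigma)$, $(\bar b,\bar\sigma)$, where $(b,\sigma)$ satisfies $(\mathbf H)$. Let $(q_1,q_2)$ be admissible and let $\tau$ be a stopping time. Suppose that, for a.e.\ $t$, the measures $\P(X_t\in\cdot\,,t<\tau)$ and $\P(Y_t\in\cdot\,,t<\tau)$ have densities of norm at most $\N_1$ in $L^1\cap L^{q_1}$ and at most $\N_2$ in $L^1\cap L^{q_2}$, respectively. Put $V_t=\log(1+|X_t-Y_t|^2/\delta^2)$. Then, for every stopping time $\theta\le\tau\wedge T$,
\[
\E V_\theta\le\E V_0+C(\N_1+\N_2)\mathcal S+\E\int_0^{\tau\wedge T}\Big(\frac1\delta|b_t-\bar b_t|+\frac2{\delta^2}\|\sigma_t-\bar\sigma_t\|^2\Big)(Y_t)\,\d t .
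\]
\end{proposition}

\begin{proof}
Write $Z=X-Y$ and $[f](x,y)=|f(x)-f(y)|/|x-y|$, with the value $0$ on the diagonal. By It\^o's formula, $V-V_0$ is a local martingale plus the time integral of a process which is at most
\[
\frac{2|Z||b(X)-\bar b(Y)|+\|\sigma(X)-\bar\sigma(Y)\|^2}{\delta^2+|Z|^2}
\le2[b](X,Y)+2[\sigma]^2(X,Y)+\Big(\frac{|b-\bar b|}\delta+\frac{2\|\sigma-\bar\sigma\|^2}{\delta^2}\Big)(Y).
\]
Apply Lemma \ref{lem-LL} to $b_t/\|\nabla b_t\|_{L^p}$ with $(p;\alpha,\beta)$ and to $\sigma_t/\|\nabla\sigma_t\|_{L^s}$ with $(s;2\alpha,2\beta)$. We evaluate $g_1$ at the process with the larger exponent $q_i$. The exceptional sets carry no mass, and H\"older's inequality gives
\[
\E\big[\big([b_t]+[\sigma_t]^2\big)(X_t,Y_t);\,t<\tau\big]\le C(\N_1+\N_2)\big(\|\nabla b_t\|_{L^p}+\|\nabla\sigma_t\|_{L^s}^2\big).
\]
Now integrate in time, localize the martingale, and use Fatou's lemma for $V\ge0$.
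\end{proof}

In Section 5 we also need the following fact \cite[Section 5.2]{SV}: if $a$ is a $C^2$ function on $\R^d$ whose values are nonnegative numbers or nonnegative definite symmetric matrices, then
\begin{equation}\label{sqrt}
\|\nabla\sqrt a\|_{L^\infty}^2\le C\|\nabla^2a\|_{L^\infty}.
\end{equation}

\section{Proofs of results in Section 2.1}

\subsection{Proof of Theorem \ref{thm-log}}

Take $X,Y$ from (S1), with $\pi$ optimal for $\D_\delta(\mu^1_0,\mu^2_0)$. Apply Proposition \ref{prop-stop} with $\tau=T$ and $\theta=t$, and note that the law of $(X_t,Y_t)$ couples $\mu^1_t$ and $\mu^2_t$. \qed

\subsection{Proof of Theorem \ref{thm-ws}}

Let $X,Y$ be as above, and write $b=b^1$, $\sigma=\sigma^1$. We shall stop $X$ in such a way that its density becomes bounded. Put
\[
\xi_t=\log u_0(X_0)-\int_0^t\langle\div\sigma_r(X_r),\d W_r\rangle+\int_0^t\Big((\div b_r)^-+\frac12|\nabla\sigma_r|^2\Big)(X_r)\,\d r,
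\]
where the divergence of $\sigma$ is taken column by column, and let $\tau=\inf\{t\le T:\xi_t\ge\log K\}$, with $\inf\emptyset=\infty$. Doob's inequality gives $\E\sup_t|\xi_t-\xi_0|\le C(1+\mathcal H)$. Hence
\begin{equation}\label{tail}
\P(\tau\le T)\le\mu^1_0\{u_0\ge\sqrt K\}+\frac{C(1+\mathcal H)}{\log K}.
\end{equation}
We claim that, for all $t\in[0,T]$ and all Borel sets $E$,
\begin{equation}\label{claim}
\P(X_t\in E,\ t<\tau)\le2K|E| .
\end{equation}

\emph{Step 1. Smooth coefficients.} Let $b^\eps,\sigma^\eps$ be the spatial mollifications of $b,\sigma$ at scale $\eps$. The sup norms of their derivatives of any positive order are in $L^1(0,T)$ and $L^2(0,T)$, respectively. Driven by $W$, they therefore generate a flow of diffeomorphisms $\Phi_t$, see \cite{Kun}. Its Jacobian satisfies
\[
\d\log\det\nabla\Phi_t=\langle\div\sigma^\eps_t(\Phi_t),\d W_t\rangle+\Big(\div b^\eps_t-\frac12\sum_{ijk}\partial_i\sigma^\eps_{jk}\,\partial_j\sigma^\eps_{ik}\Big)(\Phi_t)\,\d t .
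\]
Let $X^\eps_t=\Phi_t(X_0)$. Define $\xi^\eps$ like $\xi$, using $b^\eps,\sigma^\eps,X^\eps$, and let $\tau^\eps=\inf\{t\le T:\xi^\eps_t\ge\log2K\}$. The last formula shows that $u_0(X_0)\le e^{\xi^\eps_t}\det\nabla\Phi_t(X_0)$. As $X_0$ is independent of $W$, a change of variables gives
\begin{equation}\label{claimeps}
\P(X^\eps_t\in E,\ t<\tau^\eps)\le2K\,\E\int\one_E(\Phi_t(x))\det\nabla\Phi_t(x)\,\d x=2K|E| .
\end{equation}

\emph{Step 2. Convergence of the paths.} The pair $(q,\infty)$ is admissible by Remark \ref{rem}(2). We may thus apply Proposition \ref{prop-stop} to $X$, $X^\eps$ and $\tau^\eps$, with $\delta=\eps$. By \eqref{claimeps} and the bounds
\[
\|b-b^\eps\|_{L^1(L^p)}\le C\eps\|\nabla b\|_{L^1(L^p)},\qquad\|\sigma-\sigma^\eps\|_{L^2(L^s)}\le C\eps\|\nabla\sigma\|_{L^2(L^s)},
\]
the right side is bounded uniformly in $\eps$. Stopping when $|X-X^\eps|$ first reaches a given level, we obtain
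\begin{equation}\label{conv}
\sup_{t\le\tau^\eps\wedge T}|X_t-X^\eps_t|\to0\quad\text{in probability as }\eps\to0 .
\end{equation}

\emph{Step 3. Proof of \eqref{claim}.} Let $k\le r<\infty$, let $g^\eps\to g$ in $L^k(L^r)$, and assume $g\in L^k(\d\mu^1_t\d t)$. Then
\begin{equation}\label{conv2}
\E\int_0^{\tau^\eps\wedge T}|g^\eps_t(X^\eps_t)-g_t(X_t)|^k\,\d t\to0 .
\end{equation}
Indeed, $\d\mu^1_t\d t$ is absolutely continuous, so by truncation and mollification we can find a continuous, compactly supported $\varphi$ close to $g$ in both spaces. The terms $(g^\eps-\varphi)(X^\eps)$ and $(\varphi-g)(X)$ are small by \eqref{claimeps} and by the choice of $\varphi$. The term $\varphi(X^\eps)-\varphi(X)$ tends to zero by \eqref{conv}.

We use \eqref{conv2} for $g=(\div b)^-$, $(k,r)=(1,p)$, and for $g=\nabla\sigma$, $(k,r)=(2,s)$. Together with Doob's inequality, it shows that $\sup_{t\le\tau^\eps\wedge T}|\xi^\eps_t-\xi_t|\to0$ in probability. On the event $\{\tau^\eps\le t<\tau\}$ this supremum is at least $\log2$, so the probability of the event tends to zero. For $0\le f\in C_c(\R^d)$, \eqref{conv} and \eqref{claimeps} now give
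\[
\E[f(X_t);\,t<\tau]\le\liminf_{\eps\to0}\E[f(X^\eps_t);\,t<\tau^\eps]\le2K\int f ,
\]
which is \eqref{claim}.

\emph{Step 4. Conclusion.} By \eqref{claim}, Proposition \ref{prop-stop} applies to $X$, $Y$ and $\tau$, with the pair $(\infty,q)$ and with $2K$ in place of $\N_1$. Taking $\theta=\inf\{t:|X_t-Y_t|\ge\kappa\}\wedge\tau\wedge T$, we get
\[
\P\Big(\sup_{t\le T}|X_t-Y_t|\ge\kappa\Big)\le\P(\tau\le T)+\frac{\mathcal E_\delta+C(K+\N_2)\mathcal S}{\log(1+\kappa^2/\delta^2)} .
\]
Together with \eqref{tail}, this proves \eqref{ws}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By (a), (b) and H\"older's inequality, the $L^{q_1}$ solution satisfies $\mathcal H<\infty$. Since $q_1>1$, narrow continuity shows that its initial value has a density. So Theorem \ref{thm-ws} applies with $q=q_2$. For equal data $\mathcal E_\delta=0$, and we let $\delta\to0$, then $K\to\infty$, then $\kappa\to0$.
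\end{proof}

\section{Proofs of results in Section 2.2}

\subsection{Proof of Theorem \ref{thm-nec}}

We may assume $\alpha=q_1'\le\beta=q_2'$. Choose $(k,r)=(1,p)$ or $(2,s)$ such that $(r;k\alpha,k\beta)$ is not admissible. Let $0<\lambda<1$ and $0<\rho\le R\le1$ satisfy $R^d\ge\lambda^\alpha$ and $\rho^d\ge\lambda^\beta$, where $\lambda^\infty=0$. Take $\chi\in C_c^\infty(B_{3R})$ with $\chi=1$ on $B_\rho$. With a large absolute constant $C_0$, put
\[
v=(C_0R^k/T)^{1/k}(1-\chi)e_2,\qquad(b,\sigma)=(v,0)\ \text{ if }k=1,\qquad(b,\sigma)=(0,v)\ \text{ if }k=2 .
\]
Then $\mathcal S=C_0R^k\|\nabla\chi\|_{L^r}^k$. Writing $\mathcal U(E)$ for the uniform law on $E$, let
\[
\mu^1_0=\lambda\,\mathcal U(B_R(4Re_1))+(1-\lambda)\,\mathcal U(B_1(300e_1)),\qquad
\mu^2_0=\lambda\,\mathcal U(B_\rho)+(1-\lambda)\,\mathcal U(B_1(300e_1)).
\]
The mass in $B_\rho$ stays at rest. All other mass lies in $\{x_1>3R\}$, where it is translated, or diffuses freely, in the direction $e_2$. Thus $\N_1,\N_2\le C$.

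Take $\delta=R$. Clearly $\D_R(\mu^1_0,\mu^2_0)\le\lambda\log37$. If $C_0$ is large, at least half of the mass starting in $B_R(4Re_1)$ ends at distance at least $200R$ from $\supp\mu^2_T$. Hence $\D_R(\mu^1_T,\mu^2_T)\ge\lambda\log200$, and \eqref{log} would imply
\begin{equation}\label{cap}
\lambda^{1/k}\le CR\,\|\nabla\chi\|_{L^r}.
\end{equation}
The usual cutoffs give $\|\nabla\chi\|_{L^r}\le CR^{d/r-1}$ for every $r$. They also give $C\rho^{d/r-1}$ if $r<d$, and $C(\log(3R/\rho))^{1/d-1}$ if $r=d$. If $\beta<\infty$, we take $R^d=\lambda^\alpha$, $\rho^d=\lambda^\beta$ and let $\lambda\to0$. The three bounds show, respectively, that
\begin{itemize}
\item $k\alpha\le r$;
\item $\frac{k\alpha}d+k\beta(\frac1r-\frac1d)\le1$ if $r<d$;
\item $\beta=\alpha$ if $k\alpha=r=d$.
\end{itemize}
If $\alpha=\infty$, then \eqref{cap} fails as $R=\rho\to0$ with $\lambda$ fixed. If $\alpha<\beta=\infty$, the first bound still gives $k\alpha\le r$, and letting $\rho\to0$ with $\lambda,R$ fixed gives $r>d$. In every case $(r;k\alpha,k\beta)$ would be admissible, a contradiction. \qed

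\subsection{Proof of Theorem \ref{thm-non}: conditions (a), (b) and (c)}

For (a) let $(k,r)=(1,p)$ and $\mathcal LF=-\div F$. For (b) let $(k,r)=(2,s)$ and $\mathcal LF=\frac12\sum_{ij}\partial_{ij}F_{ij}$. Since the condition fails, we can fix $\gamma$ with $d(1-k/r)<\gamma<d/q_1$.

\emph{Step 1. One incoming and two outgoing fluxes.} We construct smooth fields $F_0,F_1,F_2$ on $\R^d\setminus\{0\}$, vector valued if $k=1$ and nonnegative definite matrix valued if $k=2$. Their supports $S_0,S_1,S_2$ in $\R^d\setminus\{0\}$ will be bounded and pairwise disjoint, and
\begin{equation}\label{flux}
|\nabla^iF_j|\le C|x|^{k-d-i}\quad(i\le2),\qquad
\mathcal LF_0=f_0+\delta_0,\qquad\mathcal LF_j=f_j-\delta_0\quad(j=1,2),
\end{equation}
with $f_j\in C_c^\infty(\R^d\setminus\{0\})$. For $k=1$, take $\pm\phi_j(x/|x|)\,\zeta(|x|)\,x/|x|^d$, with the minus sign for $j=0$. Here $\zeta$ is a cutoff equal to $1$ near $0$, and the $\phi_j$ are smooth probability densities on the sphere with disjoint supports.

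For $k=2$ and $d\ge3$ we start with measures. Let $I$ be a segment with unit direction $e$, and let $y$ be an interior point of $I$. Let $g\ge0$ be the tent function on $I$ which vanishes at the endpoints and satisfies $\frac12g''=-\delta_y$ inside $I$. Let $\Gamma_{I,y}$ be $g\,e\otimes e$ times length measure on $I$. Then $\mathcal L\Gamma_{I,y}=\nu-\delta_y$, where $\nu$ is the probability measure on the endpoints with barycentre $y$. We call this \emph{splitting} the mass at $y$ along $I$.

Put $\Gamma_0=2\Gamma_{[0,2w],w}$ with $w=e_2+e_3$, so that $\mathcal L\Gamma_0=\delta_0+\delta_{2w}-2\delta_w$. In the $(x_1,x_2)$-plane, let $\nu_\rho$ be the uniform law on the four points $(\pm\rho,\pm\rho)$. Splitting along the segments $[-2\rho,2\rho]\times\{\pm\rho\}$, and then along $\{\pm2\rho\}\times[-2\rho,2\rho]$, turns $\nu_\rho$ into $\nu_{2\rho}$. Summing over $\rho=2^{-n}$, $n\ge1$, we obtain $\Gamma_1$ with $\mathcal L\Gamma_1=\nu_1-\delta_0$. Let $\Gamma_2$ be the same construction in the $(x_1,x_3)$-plane with $\rho=\frac34\,2^{-n}$.

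Each $\Gamma_j$ gives mass at most $C\rho^2$ to $B_\rho$. Away from the origin, $\Gamma_1$ meets the $x_1$-axis only at points $\pm2^{-n}e_1$, and $\Gamma_2$ only at points $\pm\frac34\,2^{-n}e_1$. So the three supports lie in closed sets which are invariant under $x\mapsto2x$ and meet only at $0$. By compactness, points $z,z'$ of different supports satisfy $|z-z'|\ge c(|z|+|z'|)$.

A matrix $G$ acts on matrix valued measures by $E\delta_z\mapsto GEG^*\delta_{Gz}$. Under $\mathcal L$ this action becomes the push-forward by $G$. Let $F_j$ be the average of the images of $\Gamma_j$ against a smooth probability density on matrices, supported very close to the identity. For $z\ne0$ the linear map $G\mapsto Gz$ is onto. Hence the average of $E\delta_z$ is smooth and supported in a ball $B_{c'|z|}(z)$ with $c'$ as small as we wish, and its $i$-th derivatives are at most $C\|E\|\,|z|^{-d-i}$. This gives \eqref{flux} and the disjointness of the supports.

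\emph{Step 2. Two solutions.} Let $U_t=C_0|x|^{-\gamma}+t(f_0+f_1+f_2)$, with $C_0$ so large that $U_t\ge|x|^{-\gamma}$ for $t\le T$. Take $(F_0+F_1+F_2)/U$ as the drift $b$ if $k=1$. If $k=2$, take it as the matrix $a$ and put $\sigma=\sqrt a$. By \eqref{flux}, and by \eqref{sqrt} applied to $a$ times a cutoff on each dyadic annulus,
\[
|\nabla b|+|b|/|x|\le C|x|^{\gamma-d}\quad(k=1),\qquad|\nabla\sigma|+\|\sigma\|/|x|\le C|x|^{(\gamma-d)/2}\quad(k=2).
\]
By the choice of $\gamma$, the coefficient is bounded in $W^{1,r}(\R^d)$, uniformly in time.

For $j=1,2$, the function $v^j=U\one_{S_0\cup S_j}$ belongs to $L^\infty(L^1\cap L^{q_1})$ and satisfies $\partial_tv^j=f_0+f_j=\mathcal L(F_0+F_j)$. So it solves \eqref{FPE}. Since $\int f_1=\int f_2=1$,
\[
\|v^1_t-v^2_t\|_{L^1}=\|v^1_0-v^2_0\|_{L^1}+2t .
\]
By (S2) there are solutions $u^j\le v^j$ starting from $u_0=v^1_0\wedge v^2_0\ne0$. If $u^1_t=u^2_t$, then
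\[
\|v^1_t-v^2_t\|_{L^1}\le\|v^1_0-u_0\|_{L^1}+\|v^2_0-u_0\|_{L^1}=\|v^1_0-v^2_0\|_{L^1},
\]
which is false for $t>0$. After normalizing the mass, this settles (a) and (b).

\emph{Step 3. Condition (c).} If (c) fails, \cite[Theorem 1.1]{BCK} provides a compactly supported, divergence-free $b\in C([0,T];W^{1,p}\cap L^{q_2'})$ and two different nonnegative solutions in $C([0,T];L^{q_2})$ with the same initial value $v_0$. They are constant in time outside the support of $b$, so we may cut them off and assume that they have finite mass. By (S2), for large $n$ there are still two different solutions starting from $v_0\wedge n$. This initial value also has a bounded nonnegative solution \cite{DL}, which differs from at least one of the two. \qed

\subsection{Proof of Theorem \ref{thm-non}: condition (d)}

Write $q=q_2$. Increasing $q$ slightly, we may assume $q>1$. The failure of (d) means that $d\ge3$ and $d(q-1)(1-2/s)<2d/s-2$. Fix $B>q-1$ and $\kappa\in(0,\frac12)$ such that
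\begin{equation}\label{omega}
\omega:=\frac{2d}s-2-2\kappa-Bd\Big(1-\frac2s\Big)>0 .
\end{equation}
In this subsection $a\ge0$ is diagonal and we absorb the factor $\frac12$. Thus $\sigma=\sqrt{2a}$ and the equation is $\partial_tu=\sum_i\partial_{ii}(a_{ii}u)$.

If $a$ is smooth in $x$ with bounded derivatives, and piecewise smooth in $t$, the unique bounded solution with initial value $v$ is given by the Feynman--Kac formula
\begin{equation}\label{FK}
P_tv(x)=\E\Big[v(\zeta_t)\exp\int_0^t\sum_i\partial_{ii}a_{ii}(t-r,\zeta_r)\,\d r\Big].
\end{equation}
Here $\zeta_0=x$ and $\d\zeta^i=\sqrt{2a_{ii}}\,\d W^i+2\partial_ia_{ii}\,\d r$, with the coefficients evaluated at $(t-r,\zeta_r)$. The operator $P_t$ preserves order and mass. If $a$ is periodic, it preserves periodicity and the mean.

The first lemma moves mass from small boxes around a fine lattice to small boxes around a coarser one, while the solution starting from $1$ returns almost to $1$. The long diffusion which carries the mass is constant in space outside small boxes. This is why its gradient is small. Let $|y|_\Z$ denote the distance from $y\in\R$ to $\Z$.

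\begin{lemma}\label{lem-merge}
Let $n\in\mathbb N$, $h\ge4$, $0<\ell\le1/(4h^2)$ and $\eps=h^{-d-1}$. Put
\[
\Sigma_{\rm in}=\{|nx_1|_\Z\le\ell,\ |x_j|_\Z\le\ell\text{ for }j\ge2\},\qquad
\Sigma_{\rm out}=\{|x_j|_\Z\le h^2\ell\text{ for all }j\}.
\]
There is a $\Z^d$-periodic $a$ as above, on an interval $[0,t_*]$, such that with $P=P_{t_*}$:
\begin{itemize}
\item[\rm(1)] $P_t1\le C$ for all $t$, and $P1\le1+C/h$;
\item[\rm(2)] $PG\le C(h\ell)^{-d}$ for every bounded periodic $G\ge0$ of mean $1$;
\item[\rm(3)] $\int_{[0,1]^d\setminus\Sigma_{\rm out}}P\one_{\Sigma_{\rm in}}\le C\eps\ell^d$;
\item[\rm(4)] $\int_0^{t_*}\|\nabla\sqrt{a_t}\|^2_{L^s([0,1]^d)}\,\d t\le Cn^2\eps^{-2}\ell^{2d/s-2-2\kappa}$;
\item[\rm(5)] $\int_0^{t_*}\|a_t\|_{C^2}\,\d t\le C(n/(\eps\ell))^5$.
\end{itemize}
The constants depend only on $d,s,\kappa$.
\end{lemma}

\begin{proof}
Let $\psi:\R\to[0,1]$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. We build it from $e^{-1/y}$ in the usual way, so that
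\begin{equation}\label{flat}
|\psi'|\le C\min(\psi,1-\psi)^{1-\kappa}.
\end{equation}
For $c=1,2$ put $\psi_c(y)=\psi(|y|_\Z/(c\ell))$. There are three stages, and time is restarted at $0$ in each.

\emph{Step 1. Emptying the tubes.} Choose an even $\gamma_0\in C_c^\infty(-8,8)$ with $\gamma_0\ge0$, $\gamma_0''\ge-1$, and $\gamma_0''=-1$ on $[-2,2]$. For example, let $\gamma_0''$ be $-\psi(y/2)$ plus an even nonnegative bump in $\{4<|y|<8\}$, with total integral zero. Put $\gamma=\ell^2\gamma_0(|x_2|_\Z/\ell)$ and, for $0\le t\le1-\eps\ell$,
\[
\Theta=(1-\psi_1(nx_1))\prod_{j\ge3}\psi_2(x_j),\qquad U_t=1+t\Theta\,\partial_{22}\gamma,\qquad a=\frac{\Theta\gamma}U\,e_2\otimes e_2 .
\]
Then $1-t\le U_t\le C$ and $\partial_tU=\partial_{22}(a_{22}U)$, so $U$ is the solution starting from $1$. The function $\one_{\Sigma_{\rm in}}$ is stationary, because $a=0$ on $\Sigma_{\rm in}$.

By \eqref{sqrt}, $|\nabla\sqrt{\Theta\gamma}|\le Cn$ and $|\nabla U|\le Cn\ell^{-1}\sqrt U$. Since $\sqrt{\Theta\gamma}\le C\ell$, it follows that $|\nabla\sqrt a|\le Cn/(1-t)$. The support of $a$ has volume at most $C\ell^{d-1}$ per cell. So the contribution to (4) is at most
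\[
Cn^2(\eps\ell)^{-1}\ell^{2(d-1)/s}\le Cn^2\eps^{-1}\ell^{2d/s-2},
\]
where we used $s\ge2$. Call the final state $\bar U$. It equals $1$ where $|x_2|_\Z>8\ell$. On the tubes $\{|x_j|_\Z\le2\ell\text{ for }j\ge2\}$ we have $\bar U\le1$, and $\bar U=\eps\ell$ at the points of the tubes with $|nx_1|_\Z\ge2\ell$.

\emph{Step 2. Transfer along the tubes.} The functions $f^{\rm in}=\psi_2(nx_1)$ and $f^{\rm out}=\psi_2(x_1)$ have the same mean, which is at most $8\ell$. Let $\phi(x_1)$ be the periodic function with $\phi''=f^{\rm out}-f^{\rm in}$ and $\min\phi=\ell$. Then $\phi+|\phi'|\le C\ell$. For $0\le t\le1/\eps$ put $\Psi=\prod_{j\ge2}\psi_1(x_j)$ and
\[
F=\eps\Psi\phi+1-\Psi,\qquad V_t=F+\Psi\big((1-\eps t)f^{\rm in}+\eps tf^{\rm out}\big),\qquad a=\frac FV\,e_1\otimes e_1 .
\]
Then $\eps\ell\le F\le V\le C$ and $\partial_tV=\partial_{11}F=\partial_{11}(a_{11}V)$, so $V$ is a solution.

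Each line parallel to $e_1$ evolves separately. On the lines in the tubes $\bar U\le V_0$, because $V_0\ge\eps\ell$ everywhere and $V_0\ge1$ where $|nx_1|_\Z\le2\ell$. On the other lines $\Psi=0$, and we have the heat equation. Thus the solution starting from $\bar U$ stays below $C$, and it remains equal to $1$ where $|x_2|_\Z>8\ell$.

Next, $\one_{\Sigma_{\rm in}}$ is supported on the lines with $|x_j|_\Z\le\ell$ for $j\ge2$, and there it is at most $V_0$. On these lines $V_{1/\eps}=\eps\phi+f^{\rm out}$. So at the end of this stage, all but $C\eps\ell^d$ of its mass per cell lies in $\{|x_j|_\Z\le4\ell\text{ for all }j\}$.

By \eqref{flat}, $|\nabla\Psi|\le C\ell^{-1}(1-\Psi)^{1-\kappa}$, and similarly $|\nabla f|\le Cn\ell^{-1}f^{1-\kappa}$ for $f=f^{\rm in},f^{\rm out}$. Hence $|\nabla F|\le C\ell^{-1}F^{1-\kappa}$ and $|\nabla V|\le Cn\ell^{-1}V^{1-\kappa}$, and so
\[
|\nabla\sqrt{F/V}|\le\frac{|\nabla F|}F+\frac{|\nabla V|}V\le Cn\ell^{-1}(\eps\ell)^{-\kappa}.
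\]
Moreover $F/V=1$ outside the supports of $\Psi f^{\rm in}$ and $\Psi f^{\rm out}$, whose volume is at most $C\ell^d$ per cell. The contribution to (4) is therefore at most $C\eps^{-1}n^2\ell^{-2}(\eps\ell)^{-2\kappa}\ell^{2d/s}$, as required.

\emph{Step 3. Smoothing.} Finally, take $a={\rm Id}$ for a time $(h\ell)^2$. This contributes nothing to (4), and the sup bound for the periodic heat kernel gives (2). Before this stage, the solution starting from $1$ is at most $1+C\one_{\{|x_2|_\Z\le8\ell\}}$, which gives (1). The probability of moving farther than $(h^2-4)\ell$ is at most $Ce^{-ch^2}\le C\eps$, which gives (3). In the first two stages $U,V\ge\eps\ell$, so $\|a_t\|_{C^2}\le C(n/\ell)^2(\eps\ell)^{-3}$, and (5) follows.
\end{proof}

The second lemma allows us to confine such a step to a cube.

\begin{lemma}\label{lem-loc}
Let $L\ge1$ and $\int_0^{t_*}\|a_t\|_{C^2}\,\d t\le L$. Let $v$ be bounded. Let $\chi$ be smooth with $|\chi|,|\nabla\chi|,|\nabla^2\chi|\le1$, and $\chi=1$ on the $\Delta$-neighbourhood of $\supp v$. Denote by $\tilde P_t$ the solution operator for $\chi^2a$. If $\Delta\ge C_dL$, then $|\tilde P_tv-P_tv|\le e^{-L}\|v\|_{L^\infty}$ for all $t\le t_*$.
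\end{lemma}

\begin{proof}
Use \eqref{FK} for both coefficients with the same Brownian motion. The two paths and their weights agree as long as the path stays in the open $\Delta$-neighbourhood of $\supp v$. A path which is outside this set at some time contributes only if it afterwards travels a distance $\Delta$. For either coefficient, the total drift and the quadratic variation are at most $CL$, and the weight is at most $e^{CL}$. By the exponential martingale inequality, the difference is at most $C\exp(CL-c\Delta^2/L)\|v\|_{L^\infty}$ once $\Delta/L$ is large.
\end{proof}

We now build the example. Let $A$ be a large integer depending on $B$ and $d$. Afterwards we choose $k_0$ large. Constants, including those in $O(k)$, do not depend on $k_0$ or on the index $N$ below.

\emph{Step 1. Scales.} Put
\[
h_k=2^k,\qquad n_k=2^{Ak},\qquad\ell_k=2^{-k(k-1)},\qquad R_k=2^{-\lceil Bk^2\rceil},
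\]
so that $\ell_k=h_k^2\ell_{k+1}$. Let $D_1={\rm Id}$. We obtain $D_{k+1}$ from $D_k$ by dividing its $i$-th diagonal entry by $n_k$, where $i\equiv k\pmod d$. All diagonal entries of $D_k$ are powers of $2$ of size $2^{-Ak^2/(2d)+O(k)}$. Let $\Sigma_k=D_k\{|x_j|_\Z\le\ell_k\text{ for all }j\}$.

For $k\ge k_0$, apply Lemma \ref{lem-merge} with $(n,h,\ell)=(n_k,h_k,\ell_{k+1})$ and with $x_i$ in the role of $x_1$. Put $a^k(t,x)=D_ka(t,D_k^{-1}x)D_k$, and let $P^k$ be its solution operator at the final time. The map $D_k$ sends $\Sigma_{\rm in}$ to $\Sigma_{k+1}$ and $\Sigma_{\rm out}$ to $\Sigma_k$. The bound in (5) is $L_k=2^{5k^2+O(k)}$.

\emph{Step 2. The coefficient.} Let $Q_*=[0,R_{k_0}]^d$ be the only cube of generation $k_0$. The children of a cube $Q$ of generation $k$ are the dyadic cubes of side $R_{k+1}$ in $Q$ which do not touch $\partial Q$. Each cube of generation $k$ is a union of cells of $D_k\Z^d$. Let $E_N$ be the union of the cubes of generation $N$, and $E=\bigcap_NE_N$. Since $\sum_kR_{k+1}/R_k<\infty$, we have $|E|\ge|Q_*|/2$ for large $k_0$.

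Choose $\chi_Q\in C_c^\infty(Q;[0,1])$ equal to $1$ within distance $R_{k+1}/2$ of the children of $Q$, with $|\nabla^j\chi_Q|\le CR_{k+1}^{-j}$ for $j\le2$. We assign time intervals recursively, starting from $I_{Q_*}=[0,T/2]$. The first half of $I_Q$ is divided equally into the intervals of the children of $Q$. The second half is called $J_Q$. On $J_Q$ we use the coefficient $\chi_Q^2a^k$, with time rescaled linearly to fit $J_Q$. At all other times $a=0$. Rescaling time changes neither the solution operator nor the $L^2$ norm in time of $\sigma$.

By (4) and (5), a cube of generation $k$ contributes
\[
\int_{J_Q}\|\sigma_t\|^2_{W^{1,s}}\,\d t\le R_k^{2d/s}\Big(2^{O(k)}\ell_{k+1}^{2d/s-2-2\kappa}+CR_{k+1}^{-2}\|D_k\|^2L_k\Big).
\]
For large $A$ the second term is smaller than the first. There are at most $R_k^{-d}$ such cubes. By \eqref{omega}, generation $k$ contributes at most $2^{-\omega k^2+O(k)}$. Hence $\sigma\in L^2(0,T;W^{1,s})$, with support in $Q_*$.

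In the variable $D_k^{-1}x$, the cutoff $\chi_Q$ equals $1$ within distance $2^{(A/(2d)-B)k^2+O(k)}$ of the children. So Lemma \ref{lem-loc} applies if $A>2d(B+5)$. For data supported in the children of $Q$, the evolution on $J_Q$ therefore differs from that given by $a^k$ by at most $\eta_k=\exp(-2^{k^2})$ times the sup norm of the data.

\emph{Step 3. Approximate solutions.} Fix $N>k_0$, and set the coefficient equal to zero on $J_Q$ for all cubes of generation at least $N$. Let $u^{1,N}$ be the solution starting from $\one_{E_N}$. Define $u^{2,N}$ in the same way, with one change. For each cube $Q$ of generation $N$, at the end of $I_Q$ we replace the restriction to $Q$, which is still $\one_Q$, by $G_N\one_Q$, where $G_N=(2\ell_N)^{-d}\one_{\Sigma_N}$. This preserves the mass of each cell of $D_N\Z^d$.

Put $G_k=P^kG_{k+1}$ for $k_0\le k<N$. These functions are $D_k\Z^d$-periodic with mean $1$. By (2),
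\[
G_k\le\rho_k:=Ch_k^d\ell_k^{-d}=2^{dk^2+O(k)}\qquad(k_0\le k\le N).
\]
Let $\theta_k$ be the fraction of the mass of $G_k$ outside $\Sigma_k$. Then $\theta_N=0$ and, by (3),
\[
\theta_k\le\theta_{k+1}+Ch_k^{-d-1}\ell_{k+1}^d\rho_{k+1}\le\theta_{k+1}+C2^{-k}.
\]
Thus $\theta_{k_0}\le C2^{-k_0}$.

Let $Q$ be a cube of generation $k<N$. Before $J_Q$, only the descendants of $Q$ have acted inside $Q$. So at the beginning of $J_Q$, the restrictions of $u^{1,N}$ and $u^{2,N}$ to $Q$ are supported in its children. By (1), Step 2 and downward induction, at the end of $I_Q$ we have
\[
u^{1,N}\le c_k,\qquad u^{2,N}\le G_k+e_k\qquad\text{on }Q,
\]
where $c_N=1$, $e_N=0$ and
\[
c_k=(1+C2^{-k}+\eta_k)c_{k+1},\qquad e_k=(1+C2^{-k}+\eta_k)e_{k+1}+\eta_k\rho_{k+1}.
\]
For large $k_0$, this gives $c_k\le2$ and $e_k\le2^{-k}$. During $J_Q$, (1) and Step 2 give $u^{1,N}\le C$ and $u^{2,N}\le C\rho_{k+1}$ on $Q$. In particular, $u^{1,N}\le C$ at all times.

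For a.e.\ $t<T/2$, the cubes of generation less than $N$ with $t\in I_Q$ form a chain $Q_{k_0}\supset Q_{k_0+1}\supset\cdots$. The children of $Q_k$ other than $Q_{k+1}$ are either finished or untouched. So $u^{2,N}_t\le C\rho_{k+1}$ on $Q_k\setminus Q_{k+1}$, and on the whole of $Q_k$ if it is the last cube of the chain. The mass in $Q_k$ is at most $R_k^d$. Since $B>q-1$,
\[
\int(u^{2,N}_t)^q\le C\sum_k\rho_{k+1}^{q-1}R_k^d\le\sum_k2^{d(q-1-B)k^2+O(k)}\le C .
\]
For $t\ge T/2$ we simply have $u^{2,N}_t\le\rho_{k_0}+1$.

\emph{Step 4. The limit.} Along a subsequence, $u^{1,N}\rightharpoonup u^1$ weakly-$*$ in $L^\infty(L^\infty)$ and $u^{2,N}\rightharpoonup u^2$ weakly-$*$ in $L^\infty(L^q)$. The initial values converge to $\one_E$. Against a test function $\varphi$, the replacements in Step 3 cause a total error of at most $C\|D_N\|\,\|\nabla\varphi\|_{L^\infty}$, which tends to zero. The coefficient is bounded on each $J_Q$. Moreover, generation $k$ contributes at most $C\|D_k\|^2L_k$ to $\iint\|a\|u^{i,N}$, and this is summable uniformly in $N$. Hence $u^1$ and $u^2$ solve the equation with initial value $\one_E$ and satisfy \eqref{int}. Both are supported in $Q_*$ and have mass $|E|\ge|Q_*|/2$.

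For $t>T/2$, Step 3 gives
\[
\int_{\Sigma_{k_0}}u^1_t\le2(2\ell_{k_0})^d|Q_*|,\qquad
\int_{\R^d\setminus\Sigma_{k_0}}u^2_t\le(\theta_{k_0}+e_{k_0})|Q_*|\le C2^{-k_0}|Q_*| .
\]
For large $k_0$ both bounds are less than $|Q_*|/4$, so $u^1_t\ne u^2_t$. Dividing by $|E|$ completes the proof of Theorem \ref{thm-non}. \qed

\end{document}
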